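\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{{\rm h}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Failure of the vanishing vertical viscosity limit]
{Failure of the vanishing vertical viscosity limit for the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

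\keywords{Navier-Stokes equations; anisotropy; Leray solutions; oscillations; anomalous dissipation}

\begin{abstract}
Leray solutions of the three-dimensional incompressible Navier-Stokes equations are considered when the vertical viscosity tends to zero and the horizontal one is fixed. We construct a force, independent of the viscosity and lying in every $L^p$ with $p<\infty$, for which the solutions issued from rest converge, along a sequence of viscosities, to a vector field which does not solve the equations without vertical viscosity. The reason is that vertical oscillations appear spontaneously. If the force is allowed to depend on the viscosity while converging strongly, the same failure occurs with any regularity below half a derivative, and the vertical viscosity may dissipate energy in the limit. None of this can happen when the limit belongs to $L^2_tL^\infty$.
\end{abstract}

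\maketitle

\section{Introduction and statement of the results}

An incompressible fluid with horizontal viscosity $1$ and vertical viscosity $\nu\in[0,1]$, driven by a force $f$, obeys
$$
{\rm(NS)}_\nu\quad\left\{
\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta_\h u-\nu\partial_z^2u=-\nabla p+f\quad\mbox{in}\quad(0,T)\times\Omega\\
\dive u=0\\
u_{|t=0}=u_0\,.
\end{array}\right.
$$
The space variables are $(x,y,z)$, with $\nabla_\h=(\partial_x,\partial_y)$ and $\Delta_\h=\partial_x^2+\partial_y^2$, and we write $u=(u^\h,u^3)$. Unless otherwise stated $\Omega=\T^3$, where $\T=\R/2\pi\mathbb Z$. In geophysical models $\nu$ is very small, and it is customary to set it to zero. The resulting system is denoted by ${\rm(NS)_h}$. This article asks whether ${\rm(NS)_h}$ really is the limit of ${\rm(NS)}_\nu$ for flows of finite energy.

\begin{defi}
Let $u_0\in L^2$ be divergence free and $f\in L^1_tL^2$. A weak solution of ${\rm(NS)}_\nu$ is a distributional solution, weakly continuous from $[0,T]$ to $L^2$, such that $\nabla_\h u$ and $\sqrt\nu\,\partial_zu$ belong to $L^2_tL^2$. It is a Leray solution if for all $t\in[0,T]$
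\begin{equation}\label{energy}
\frac12\|u(t)\|_{L^2}^2+\int_0^t\big(\|\nabla_\h u\|_{L^2}^2+\nu\|\partial_zu\|_{L^2}^2\big)dt'\le\frac12\|u_0\|_{L^2}^2+\int_0^t(f|u)_{L^2}\,dt'.
\end{equation}
\end{defi}

We first review what is known. If $\nu>0$, Leray solutions exist for all such data \cite{leray}. If $\nu=0$, the Cauchy theory relies on half a vertical derivative. J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier \cite{cdgg} solved ${\rm(NS)_h}$ locally in time, and globally for small data, with $s>1/2$ vertical derivatives in $L^2$. Uniqueness in that class is due to D.~Iftimie \cite{iftimie}. The critical space $B^{0,\frac12}$ was reached by M.~Paicu \cite{paicu}, and continuity of the flow in it by N.~Burq, N.~Liu and P.~Zhang \cite{blz}. Large data varying slowly in $z$ generate global solutions, see \cite{lpz} and the work of I.~Gallagher and A.~Yotopoulos \cite{gy}.

At the level of the energy much less is understood. As pointed out in \cite{gy}, Leray's argument breaks down for $\nu=0$, since (\ref{energy}) does not prevent oscillations in $z$. The existence of weak solutions is listed as open in \cite{dw} even in two dimensions. The natural candidate is a weak limit of Leray solutions as $\nu\to0$, and there are reasons to believe in it. Incompressibility bounds the whole gradient of $u^3$, so that vertical transport falls within the theory of R.~DiPerna and P.-L.~Lions \cite{dl}. J.~Demmel and E.~Wiedemann \cite{dw} used this to prove the energy equality for all weak solutions in two dimensions; see \cite{yww} for $L^4$ solutions in three dimensions. For transport equations that theory propagates compactness: oscillations which are absent from the data never appear. One may hope that the same is true here. Our main result is that it is not.

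\begin{thm}\label{thmfixed}
Let $T=1$ and $u_0=0$. There are a sequence $\nu_j\to0$ of positive numbers and two vector fields $f$ and $u$, belonging to $C([0,1];L^p(\T^3))$ for all $p<\infty$, with the following properties. If $u^{\nu_j}$ is any Leray solution of ${\rm(NS)}_{\nu_j}$ with force $f$, then $u^{\nu_j}(t)\rightharpoonup u(t)$ in $L^2$ for all $t$. The limit satisfies
\begin{equation}\label{defect}
\partial_tu+\dive(u\otimes u)-\Delta_\h u=f-\partial_xS\,e_1\,,
\end{equation}
where $S\ge0$ and $\partial_xS(t)\,e_1$ is not a gradient for any $t>0$. In particular there is no time interval on which $u$ solves ${\rm(NS)_h}$ with force $f$.
\end{thm}

The force in Theorem~\ref{thmfixed} does not depend on the viscosity. If it is only required to converge strongly, as it does when the data are regularised, more can be said.

\begin{thm}\label{thmself}
Let $\Omega$ be $\T^3$, $\T^2\times\R$ or $\R^3$, and $u_0=0$. There are $T>0$ and smooth forces $f^\nu$, converging to some $f$ in $L^1_tL^2$ as $\nu\to0$, such that the Leray solution $u^\nu$ of ${\rm(NS)}_\nu$ with force $f^\nu$ is smooth and unique, and the whole family $u^\nu$ converges weakly to a field $u$ which does not solve ${\rm(NS)_h}$ with force $f$. One has $\|u(t)\|_{L^\infty}\le Ct^{-\frac12}$, and either one of the following can be arranged.
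\begin{enumerate}
\item[(i)] The limit is self-similar, $u(t)=t^{-\frac12}V(\cdot/\sqrt t)$ with $V\in C_c^\infty$, and
$$\liminf_{\nu\to0}\ \nu\int_0^T\|\partial_zu^\nu(t)\|_{L^2}^2\,dt>0\,.$$
\item[(ii)] For a given $s\in[0,1/2)$, the forces converge in $C([0,T];H^s)$.
\end{enumerate}
\end{thm}

In the other direction, a scale invariant bound on the limit alone, with no vertical regularity, restores compactness.

\begin{thm}\label{thmcrit}
Along a sequence $\nu\to0$, let $u^\nu$ be Leray solutions on $\T^3$ whose data converge in $L^2$ and whose forces converge in $L^1_tL^2$. Assume that $u^\nu\rightharpoonup u$ in $L^2_tL^2$, with $u\in L^2_tL^\infty$. Then $u^\nu(t)\to u(t)$ in $L^2$ for all $t$, the field $u$ is a Leray solution of ${\rm(NS)_h}$, and $\sqrt\nu\,\partial_zu^\nu\to0$ in $L^2_tL^2$.
\end{thm}

\begin{rmk}
In Theorem~{\rm\ref{thmcrit}}, the space $L^2_tL^\infty$ cannot be replaced by $L^\infty_tL^p$ for any finite $p$ (Theorem~{\rm\ref{thmfixed}}), nor by $L^{2,\infty}_tL^\infty$ (Theorem~{\rm\ref{thmself}}). Part {\rm(ii)} of Theorem~{\rm\ref{thmself}} shows that the half derivative of {\rm\cite{cdgg,paicu}} is needed for compactness itself: for $s<1/2$, smooth solutions whose forces converge in $H^s$ may fail to be relatively compact in $L^2$, however short the time interval.
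\end{rmk}

\begin{rmk}
We do not decide whether ${\rm(NS)_h}$ always has a weak solution, and our examples need a force. What is proved is that, for the forces of Leray's theory, letting $\nu$ go to zero does not always produce one, and that the compactness missing from Leray's argument is false.
\end{rmk}

Strongly convergent data producing oscillations were found by A.~Bressan \cite{bressan} for a hyperbolic system. Forces which are singular at the origin of space-time were used by D.~Albritton, E.~Bru\'e and M.~Colombo \cite{abc} to prove non-uniqueness. When all viscosities vanish, anomalous dissipation with convergent forces is due to E.~Bru\`e and C.~De Lellis \cite{bdl}. A boundary-driven anomaly for a hydrostatic model with horizontal viscosity is given in \cite{bbt}. Here there is no boundary and two of the three viscosities are fixed.

\medskip

The mechanism is the following. Consider the strain $(-\gamma(t)x,0,\gamma(t)z)$ in a layer $|z|<h(t)$, with $h'=\gamma h$. Add to it a short wave $\re(\psi(t,x)e^{ikz/h})e_1$ and a small vertical velocity $hq(t,x)/k$. To leading order in $k$,
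\begin{equation}\label{eqpsi}
\partial_t\psi-\gamma\,\partial_x(x\psi)-\partial_x^2\psi+iq\psi=0\,,
\end{equation}
and the only nonlinear effect of the wave is the mean stress $\frac12|\psi|^2e_1\otimes e_1$. Waves on a linear flow are classical \cite{cc}. The point here is that the potential $q$, which costs nothing as $k\to\infty$, can confine $\psi$ to the region where the flow is linear. If $\gamma$ is singular enough at $t=0$, then $h$ tends to zero much faster than $\psi$ grows. The wave is thus created at no cost in a very thin layer, and stretched to a finite volume.

This suffices for Theorem~\ref{thmself}. For Theorem~\ref{thmfixed} it does not, since each wave requires a small correction of the force, which could destroy the shorter waves. We therefore cut thin gaps in each layer, and place in them horizontal oscillations whose mean stress reproduces the force needed by the previous wave. Each viscosity $\nu_j$ then sees its own force. Producing a stress by oscillations is an idea of convex integration \cite{dls}, and choosing viscosities and finer structures alternately is in the spirit of the work of L.~Huysmans and E.~Titi \cite{ht} on passive scalars.

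\medskip

Theorem~\ref{thmfixed} is proved in Section~\ref{secfixed}, using waves which are constructed in Section~\ref{secwave}. Section~\ref{secother} contains the proofs of Theorems~\ref{thmself} and~\ref{thmcrit}. Two standard tools are recalled in the Appendix.

\medskip

We denote by $\PP$ the Leray projector, and set
$$
\cN(u):=\partial_tu+u\cdot\nabla u-\Delta_\h u\,,\qquad\cN_U(v):=\cN(U+v)-\cN(U)\,.
$$
Variables in subscript denote derivatives. For a function $g$ of $(t,x)$, and possibly of other variables which are kept fixed, we use the pointwise quantity
$$
|g|_*:=\sum_{m\le1,\ n\le3}|\partial_t^m\partial_x^ng|\,.
$$
The mean value of a function on $(-1,1)$ is written $\langle\cdot\rangle$. Constants $C$ may vary from line to line, and never depend on the index $j$ below.

\section{Proof of Theorem~\ref{thmfixed}}\label{secfixed}

\subsection{Main steps of the proof}
For $j\ge0$ let
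$$
t_j:=2^{-j}\,,\qquad\theta_j:=2^{-j^2-2}\,,\qquad\e_j:=\exp(-2^j)\,.
$$
Then $\e_{j-1}\le C\theta_j$, and for any $C$ and $p<\infty$ there is $C_p$ such that
\begin{equation}\label{param}
C^j\theta_j^{1/p}+2^{Cj^2}\e_{j-1}^{1/p}\le C_p2^{-j}\,,\qquad j\ge1\,.
\end{equation}
Fix a nonnegative $\gamma_*\in C_c^\infty(\frac54,\frac32)$ of integral $1$, and define
$$
\gamma_j(t):=4^j\gamma_*(2^jt)\,,\qquad\Gamma_j:=\sum_{1\le i\le j}\gamma_i\,,\qquad\gamma:=\sum_{i\ge1}\gamma_i\,.
$$
Thus $\gamma_j$ is supported in $(\frac54t_j,\frac32t_j)$ and has integral $2^j$, and $\Gamma_j=\gamma$ for $t\ge\frac34t_j$. For functions of $(t,x,\sigma)$ we set
$$
\cL_jg:=g_t-\Gamma_j\,(xg)_x-g_{xx}\,,\qquad
\cH_j(\varphi):=\cL_j\varphi_\sigma+\varphi_\sigma\varphi_{x\sigma}-\varphi_x\varphi_{\sigma\sigma}\,.
$$
Finally $\chi_j(\sigma)$ is a smooth even function with values in $[0,1]$, compactly supported in $\{0<|\sigma|<1\}$, and equal to $1$ if $\e_j/2\le|\sigma|\le1-\e_j/2$.

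The theorem follows from two lemmas. The first one provides the waves, and is proved in Section~\ref{secwave}. The second one is proved in Paragraph~\ref{pariter}.

\begin{lem}\label{lemwave}
There is a smooth complex function $\psi$ on $(0,1]\times\R$, supported in $|x|\le1$, with $\psi(t,0)\ne0$, which is bounded, as is each of its derivatives, by a constant times a power of $1/t$, and such that the following holds. For each $j\ge0$ there are smooth real functions $\varphi_j$ and $\Sigma_j$ on $[0,1]\times\R^2$, compactly supported in $\{t\ge\frac58t_j,\ |x|\le2,\ |\sigma|<1\}$, with $\varphi_j$ odd in $\sigma$, satisfying
$$
\cH_j(\varphi_j)=\partial_x\Sigma_j\,,\qquad|\Sigma_j|_*\le C^{j+1}\,,
$$
and
$$
\big|\Sigma_j-\tfrac12\chi_j^2|\psi|^2\big|_*\le\e_j\quad\mbox{for}\quad t\ge\tfrac34t_j\,.
$$
\end{lem}

\begin{lem}\label{lemiter}
One can construct by induction on $j\ge0$ smooth divergence free fields $\bar u_j$, $v_j$ and smooth functions $S_j$ on $[0,1]\times\T^3$, vanishing near $t=0$, such that
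$$
u_j:=\bar u_j+v_j\qquad\mbox{and}\qquad f_j:=\cN(\bar u_j)+\partial_xS_j\,e_1
$$
have the following properties.
\begin{enumerate}
\item[(a)] $\PP\cN(u_j)=\PP f_j$.
\item[(b)] For all $p<\infty$, the norms of $\bar u_j-\bar u_{j-1}$, $S_j-S_{j-1}$ and $f_j-f_{j-1}$ in $L^\infty_tL^p$ are at most $C_p2^{-j}$.
\item[(c)] Once the objects of rank less than $j$ are fixed, the quantity
$$\|v_j\|_{L^\infty_tH^{-1}}+\|\PP(f_j-f_{j-1})\|_{L^2_tH^{-1}}$$
can be made as small as desired.
\item[(d)] For each $t>0$, $S_j(t)$ converges pointwise to $\frac12|\psi(t,x)|^2\one_{Y(t)}(z)$, where $Y(t)\subset(-1,1)$ has positive measure.
\end{enumerate}
\end{lem}

Let us deduce the theorem. When $u_j$ has been constructed, let $C(u_j)$ be the constant in the stability estimate (\ref{stability}). Choose $\nu_j\in(0,1]$ with $C(u_j)\nu_j\le2^{-j}$, and $\nu_j\le\nu_{j-1}/2$ if $j\ge1$. Then use (c) to ensure that
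$$
\|v_{j+1}\|_{L^\infty_tH^{-1}}+\|\PP(f_{j+1}-f_j)\|_{L^2_tH^{-1}}\le\nu_j\,.
$$
By (b), the sequences $\bar u_j$, $S_j$, $f_j$ have limits $u$, $S$, $f$ in $C([0,1];L^p)$ for all $p<\infty$. Passing to the limit in the definition of $f_j$ gives (\ref{defect}). By (d) we have $\partial_z\partial_xS(t)\ne0$ for $t>0$, so $\partial_xS(t)e_1$ is not a gradient.

By (a), $\|\PP(f-\cN(u_j))\|_{L^2_tH^{-1}}\le\sum_{i\ge j}\nu_i\le2\nu_j$. Hence (\ref{stability}) shows that every Leray solution $u^{\nu_j}$ with force $f$ satisfies
$$
\sup_t\|u^{\nu_j}(t)-u_j(t)\|_{L^2}^2\le5\,C(u_j)\nu_j\le5\cdot2^{-j}\,.
$$
Therefore $u^{\nu_j}(t)\to u(t)$ in $H^{-1}$. As this sequence is bounded in $L^2$ by (\ref{energy}), Theorem~\ref{thmfixed} is proved. \qed

\subsection{Proof of Lemma~\ref{lemiter}}\label{pariter}
We identify $\T$ with $[-\pi,\pi)$.

\medskip\noindent
{\it Step 1: layers and waves.} The induction carries the following structure.
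\begin{enumerate}
\item[(H1)] One has $\bar u_j^3=0$ for $t\le t_j$. For $|x|\le3$, the component $\bar u_j^3$ is a function $\bar W_j(t,z)$ of $t$ and $z$ only.
\item[(H2)] There are finitely many disjoint {\it layers} $\{|z-c(t)|<h(t)\}$, with $c,h$ smooth on $[0,1]$ and $h'=\Gamma_jh$, in each of which
$$
\bar u_j=\big(-\Gamma_jx,\ 0,\ c'+\Gamma_j(z-c)\big)\quad\mbox{for}\quad|x|\le3\,.
$$
For $t\le t_j$ the layers are at rest, their total thickness is at most $C\e_j$, and $\bar u_j$ vanishes in them for all $(x,y)$.
\end{enumerate}
For $j=0$ we take $\bar u_0=0$ and the single layer $|z|<1$.

In a layer, $\sigma:=(z-c)/h$ is conserved by the flow of $\bar W_j$. We call {\it core} the part where $\e_j/2\le|\sigma|\le1-\e_j/2$. Define
$$
v_j:=\big(\partial_\sigma\varphi_j,\ 0,\ -h\,\partial_x\varphi_j\big)(t,x,\sigma)
$$
in each layer, and $v_j:=0$ elsewhere. This field derives from the stream function $h\varphi_j$, so it is divergence free. By (H2), the first component of $\cN_{\bar u_j}(v_j)$ is $\cH_j(\varphi_j)$ and the second one is zero. Writing $\varphi=\varphi_j$, the third one is
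$$
-h\big(\varphi_{xt}+2\Gamma_j\varphi_x-\Gamma_jx\varphi_{xx}-\varphi_{xxx}+\varphi_\sigma\varphi_{xx}-\varphi_x\varphi_{x\sigma}\big)\,.
$$
This is odd in $\sigma$. It is thus equal to $h\,\partial_\sigma\Pi_j$, where $\Pi_j(t,x,\sigma)$ is smooth, independent of the layer, and supported in the set described in Lemma~\ref{lemwave}. We set
$$
S_j:=\Sigma_j-h^2\Pi_j
$$
in each layer and $S_j:=0$ elsewhere. Then $\cN_{\bar u_j}(v_j)=\partial_xS_j\,e_1+\nabla(h^2\Pi_j)$, which is (a). For $j\ge1$ the layers will be arbitrarily thin, so we may add to the induction that, derivatives being taken at fixed $\sigma$,
\begin{equation}\label{boundS}
|S_j|_*\le C^{j+1}\,,\qquad\big|S_j-\tfrac12\chi_j^2|\psi|^2\big|_*\le C\e_j\quad\mbox{for}\quad t\ge\tfrac34t_j\,.
\end{equation}
For $j=0$ this holds with a suitable constant.

\medskip\noindent
{\it Step 2: the new layers.} Let $j\ge1$, assume rank $j-1$ constructed, and write $\theta=\theta_j$. Let $Z(t,a)$ be the flow of $\bar W_{j-1}$, with $Z(t,a)=a$ for $t\le t_{j-1}=2t_j$. Let $\cB\subset\T$ be the set of labels $a$ of the layers of rank $j-1$, and $\cK\subset\cB$ that of their cores. These are finite unions of intervals, and $|\cB|\le C\e_{j-1}$.

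Divide $\T$ into $N$ equal {\it cells}, with centres $c_n$ and half length $\ell=\pi/N$. The integer $N$ will be chosen large at the very end. A cell is {\it active} if it is contained in $\cK$. Fix once and for all a smooth periodic function $\xi$ with $\xi(x)=x$ for $|x|\le3$. Take $\omega\in C_c^\infty(-1+\theta,1-\theta)$ with $\omega(r)=r$ for $|r|\le1-2\theta$ and $|\omega^{(m)}|\le C\theta^{-m}$ for $m\le2$. Define
$$
W_j:=\gamma_j(t)\sum_{n\ \rm active}\ell\,\omega\Big(\frac{z-c_n}\ell\Big)\,,\qquad
U_j:=\big(-\xi(x)\,\partial_zW_j,\ 0,\ \xi'(x)W_j\big)\,.
$$
The field $U_j$ is divergence free, and $\bar u_{j-1}$ vanishes near its support by (H2).

There is one new layer per active cell. At time $2t_j$ it is the interval $|z-c_n|<(1-2\theta)\ell$, and it is transported by $\bar W_j:=\bar W_{j-1}+W_j$. In terms of the label $a$ it is given at all times by
$$
|a-c_n|<d(t)\ell\,,\qquad d(t):=(1-2\theta)\exp\Big(-\int_t^1\gamma_j\Big)\,.
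$$
The new layers lie in the old cores. For $t\le t_j$ we have $d\le\e_j$, so their total thickness is at most $2\pi\e_j$. Their half thickness $h$ solves $h'=\Gamma_jh$ and tends to zero as $N\to\infty$. Hence the formulas of Step 1 define $v_j$ and $S_j$, the bounds (\ref{boundS}) hold for large $N$, and $\|v_j\|_{L^\infty_tH^{-1}}\to0$.

In this step and the next one, the sign $\rightharpoonup$ means that the function is bounded uniformly in $N$ and $t$, and converges weakly for each $t$ as $N\to\infty$. Functions of $a$ are evaluated at $z=Z(t,a)$, a change of variables which does not depend on $N$. Averaging over cells gives
\begin{equation}\label{limS}
\partial_xS_j\rightharpoonup\one_\cK\,d\,\partial_x\langle\Sigma_j\rangle\,.
\end{equation}
Next, $\cN(U_j)$ is bounded, because $\partial_z$ only occurs in it multiplied by $U_j^3=O(\ell)$. Its linear terms tend weakly to zero, and the only entry of $U_j\otimes U_j$ with a nonzero limit is $(U_j^1)^2$. Thus
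\begin{equation}\label{limU}
\cN(U_j)\rightharpoonup\one_\cK\,\partial_x\big(\gamma_j^2\xi^2\langle\omega'^2\rangle\big)e_1\,.
\end{equation}

\medskip\noindent
{\it Step 3: restoring the previous force.} In view of (\ref{limS}) and (\ref{limU}), the stress which remains to be produced is
$$
R(t,x,a):=S_{j-1}-\one_\cK\big(d\,\langle\Sigma_j\rangle+\gamma_j^2\xi^2\langle\omega'^2\rangle\big)\,.
$$
It is independent of $N$, smooth in $(t,x)$ and piecewise smooth in $a$. It vanishes if $a\notin\cB$ or $t\le\frac58t_j$, and $|R|_*\le C^j\theta^{-2}$. For $t\ge\frac32t_j=\frac34t_{j-1}$ we have $\gamma_j=0$ and $d=1-2\theta$. For such $t$, the function $R$ is supported in $|x|\le2$, and (\ref{boundS}), Lemma~\ref{lemwave} and $1-\e_j\le\langle\chi_j^2\rangle\le1$ give
\begin{equation}\label{splitR}
R=\tfrac12\chi_{j-1}^2|\psi|^2\one_{\cB\setminus\cK}+R'\,,\qquad|R'|_*\le C^j\theta\,.
\end{equation}

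We use three smooth cut-offs with values in $[0,1]$, which are fixed functions of $(t/t_j,x)$:
\begin{itemize}
\item $\zeta(t)$ equals $0$ for $t\le\frac32t_j$ and $1$ for $t\ge\frac74t_j$;
\item $\eta_1(t,x)$ equals $1$ on $\{t\ge\frac32t_j,\,|x|\le2\}$ and is supported in $\{t>t_j,\,|x|<3\}$;
\item $\eta_2(t)$ equals $1$ on $[\frac58t_j,\frac74t_j]$ and is supported in $(\frac12t_j,2t_j)$.
\end{itemize}
Let $\Lambda_1:=C_1^j\theta$ and $\Lambda_2:=C_1^j\theta^{-2}$, where $C_1$ is so large that $|\zeta R'|_*\le\Lambda_1/2$ and $|(1-\zeta)R|_*\le\Lambda_2/2$. Set
$$
b_1:=\eta_1\sqrt{\Lambda_1+\zeta R}\,,\qquad b_2:=\eta_2\one_\cB\sqrt{\Lambda_2+(1-\zeta)R}\,.
$$
Since the first term in (\ref{splitR}) is nonnegative, the radicands are at least $\Lambda_1/2$ and $\Lambda_2/2$. It follows that
\begin{equation}\label{boundb}
|b_1|_*+|b_2|_*\le2^{Cj^2}\,,\qquad\mbox{and}\qquad|b_1|_*\le C^j\theta^{\frac12}\quad\mbox{if}\quad a\notin\cB\setminus\cK\,.
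\end{equation}
Moreover $b_1^2+b_2^2=R+\Lambda_1\eta_1^2+\Lambda_2\eta_2^2\one_\cB$. The second term is independent of $(y,z)$ and the third one is independent of $x$, so that
\begin{equation}\label{sumb}
\partial_x(b_1^2+b_2^2)\,e_1=\partial_xR\,e_1+\nabla(\Lambda_1\eta_1^2)\,.
\end{equation}

Choose complex functions $g_1,g_2\in C_c^\infty(1-\theta,1)$ with disjoint supports and
$$
\langle g_i\rangle=\langle g_i^2\rangle=0\,,\qquad\langle|g_i|^2\rangle=2\,,\qquad|g_i|\le C\theta^{-\frac12}\,.
$$
Four disjoint translates of a real bump, multiplied by the four fourth roots of unity, give such a function. In {\it every} cell, active or not, define
$$
B:=\sum_{i=1}^2b_i(t,x,c_n)\,g_i\Big(\frac{a-c_n}\ell\Big)\,,\qquad
G_j:=\big(\im(Be^{iy}),\ \re(B_xe^{iy}),\ 0\big)\,.
$$
The field $G_j$ is smooth, horizontal and divergence free. It is supported in the {\it gaps} $1-\theta<(a-c_n)/\ell<1$, which meet neither the new layers nor the support of $U_j$. We now set
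$$
\bar u_j:=\bar u_{j-1}+U_j+G_j\,.
$$
Property (H1) is clear. In the new layers, $\bar u_j=U_j$ for $t\le2t_j$ and $\bar u_j=\bar u_{j-1}$ for $t\ge2t_j$, which gives (H2). The supports being disjoint as indicated,
\begin{equation}\label{increment}
f_j-f_{j-1}=\cN(U_j)+\cN_{\bar u_{j-1}}(G_j)+\partial_x(S_j-S_{j-1})\,e_1\,.
\end{equation}
With $D:=\partial_t+\bar u_{j-1}^3\partial_z$ we have
\begin{equation}\label{NG}
\cN_{\bar u_{j-1}}(G_j)=DG_j+\bar u_{j-1}^\h\cdot\nabla_\h G_j+G_j\cdot\nabla_\h\bar u_{j-1}-\Delta_\h G_j+\dive_\h(G_j\otimes G_j)\,.
\end{equation}
On the support of $G_j$, either $t\le2t_j$ or $|x|<3$. In both cases $\bar u^3_{j-1}=\bar W_{j-1}$ by (H1). So $D$ acts on $G_j$ as $\partial_t$ at fixed $a$, and no derivative falls on $g_1$ or $g_2$ in (\ref{NG}). The four linear terms tend weakly to zero since $\langle g_i\rangle=0$. As the $b_i$ are real,
$$
(G_j^1)^2\rightharpoonup b_1^2+b_2^2\,,\qquad G_j^1G_j^2\rightharpoonup0\,,\qquad(G_j^2)^2\rightharpoonup(\partial_xb_1)^2+(\partial_xb_2)^2\,.
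$$
The last limit does not depend on $y$. Therefore $\cN_{\bar u_{j-1}}(G_j)\rightharpoonup\partial_x(b_1^2+b_2^2)e_1$. Inserting this, (\ref{limS}), (\ref{limU}) and (\ref{sumb}) in (\ref{increment}), we obtain
$$
f_j-f_{j-1}\rightharpoonup\nabla(\Lambda_1\eta_1^2)\,.
$$
The compact embedding of $L^2$ in $H^{-1}$ and dominated convergence in time show that $\PP(f_j-f_{j-1})\to0$ in $L^2_tH^{-1}$. This proves (c).

\medskip\noindent
{\it Step 4: strong estimates.} The map $Z(t,\cdot)$ is affine on each old layer. For large $N$, its derivative varies by a factor at most $2$ on each cell, uniformly in $t$. Consequently, for large $N$ and all $t$:
\begin{itemize}
\item the image of the gaps has measure at most $C\theta$;
\item the image of the cells centred in $\cB\setminus\cK$ has measure at most $C\e_{j-1}$;
\item if $t\le2t_j$, the image of the cells centred in $\cB$ has measure at most $C\e_{j-1}$.
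\end{itemize}
Recall that $b_2=0$ for $t\ge2t_j$. By (\ref{boundb}) and (\ref{param}), the fields $G_j$, $DG_j$, $\nabla_\h G_j$ and $\nabla_\h^2G_j$ are bounded in $L^\infty_tL^p$ by
$$
C^j\theta^{1/p}+2^{Cj^2}\e_{j-1}^{1/p}\le C_p2^{-j}\,.
$$
The same is true of $U_j$, $\nabla_\h U_j$ and $\cN(U_j)$, which are bounded by $2^{Cj^2}$ and vanish for $z\notin\cB$. Summing over the previous ranks, we see that $\bar u_{j-1}$ and $\nabla_\h\bar u_{j-1}$ are bounded in $L^\infty_tL^{2p}$ uniformly in $j$. By H\"older's inequality, (\ref{NG}) is then bounded in $L^\infty_tL^p$ by $C_p2^{-j}$.

For large $N$ and $t\ge2t_j$, the new layers fill a proportion at least
\begin{equation}\label{proportion}
(1-2\e_{j-1})(1-2\theta_j)
\end{equation}
of each old layer. Now $S_j-S_{j-1}$ and its $x$ derivative are bounded by $C^j$ and vanish outside the old layers. For $t\le2t_j$ these have total thickness at most $C\e_{j-1}$. For $t\ge2t_j$, both functions are bounded by $C\e_{j-1}$ on the new cores, by (\ref{boundS}), and the rest of the old layers has measure at most $C\theta$. Using (\ref{param}) once more we obtain (b).

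Finally let $t>0$, and let $Y(t)$ be the set of heights which lie at time $t$ in a layer of every rank. The numbers (\ref{proportion}) have a positive infinite product, so $Y(t)$ has positive measure. A point of $Y(t)$ lies in a core of every rank, and there $S_j\to\frac12|\psi|^2$ by (\ref{boundS}). At any other height $S_j=0$ for large $j$. This is (d), and Lemma~\ref{lemiter} is proved. \qed

\section{Proof of Lemma~\ref{lemwave}}\label{secwave}

\subsection{A compactly supported amplitude}\label{parpsi}
We solve (\ref{eqpsi}) by prescribing $|\psi|$ and treating the real potential $q$ as an unknown. In the Madelung variables $\psi=e^{-\Phi+i\Theta}$, the equation reads
\begin{equation}\label{madelung}
\begin{aligned}
\Theta_x^2&=\Phi_t+\gamma-\gamma x\Phi_x+\Phi_x^2-\Phi_{xx}\,,\\
q&=-\Theta_t+\gamma x\Theta_x-2\Phi_x\Theta_x+\Theta_{xx}\,.
\end{aligned}
\end{equation}
It suffices to make the right-hand side of the first line positive. Let
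$$
\kappa(r):=\frac1{1-r^2}\quad(|r|<1)\,,\qquad\mbox{so that}\qquad r\kappa'\ge0\,,\quad\kappa'^2-\kappa''\ge-C\,.
$$
Define
$$
\lambda(t):=2\int_0^t\exp\Big(-2\int_{t'}^t\gamma\Big)dt'\,,\qquad L(t):=\Big(\frac{\lambda(t)}{2t}\Big)^{\frac12}.
$$
Then $\lambda'=2-2\gamma\lambda$. Since $0\le\gamma\le Ct^{-2}$ we have $t^2/C\le\lambda\le2t$, hence $t/C\le L^2\le1$. For $|x|<L(t)$ put
$$
\Phi:=\frac{x^2}{2\lambda}+\frac12\log\lambda+\kappa\Big(\frac xL\Big)+M\log t\,.
$$
The first two terms describe an exact Gaussian solution with $q=0$. Using $L'/L=1/\lambda-\gamma-1/(2t)$, the first line of (\ref{madelung}) becomes, with $r=x/L$,
$$
\Theta_x^2=\Big(\frac1\lambda+\frac1{2t}\Big)r\kappa'(r)+\frac{\kappa'(r)^2-\kappa''(r)}{L^2}+\frac Mt\,\cdotp
$$
This is at least $1$ for a large constant $M$. It defines a smooth $\Theta$ with $\Theta(t,0)=0$ and $\Theta_x>0$, and then $q$.

The functions $\Phi$, $\Theta$, $q$ and their derivatives are bounded by constants times powers of $1/t$ and of $\kappa(x/L)$, while $|\psi|\le Ct^{-M-1}e^{-\kappa(x/L)}$. Extended by zero, $\psi$ and $q\psi$ are therefore smooth on $(0,1]\times\R$. They vanish to infinite order at $|x|=L(t)$, and each of their derivatives grows at most like a power of $1/t$.

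\subsection{Switching on the wave}
We fix $j$ and write $\cL$, $\cH$, $\chi$ for $\cL_j$, $\cH_j$, $\chi_j$. Since $\cH(\varphi)$ has to be an $x$ derivative, the wave must be created without supplying momentum to any horizontal plane.

Let $\eta$ and $\tilde\eta$ be fixed smooth functions of $t/t_j$, vanishing for $t\le\frac58t_j$, with $\eta=1$ for $t\ge\frac34t_j$ and $\tilde\eta=1$ on the support of $\eta$. For small $\rho>0$, let $\psi^\rho$ be the product of $\psi$ by a standard cut-off, equal to $1$ for $|x|\le(1-2\rho)L$ and to $0$ for $|x|\ge(1-\rho)L$. As $\rho\to0$, we have $\psi^\rho\to\psi$ and $q\psi^\rho\to q\psi$ in $C^\infty([t_j/2,1]\times\R)$. Fix real functions $a_1,a_2\in C_c^\infty(1,\frac32)$ with zero integral, orthonormal in $L^2$. Define
$$
A:=\eta\psi^\rho+\rho\,\tilde\eta\,(a_1+ia_2)\,,\qquad\mu(t):=\int(\cL+iq)(\eta\psi^\rho)\,dx\,.
$$
Choose a smooth real function $Q(t,x)$, vanishing for $t\le\frac58t_j$, such that $Q=q$ on the support of $\eta\psi^\rho$ and
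$$
Q=\rho^{-1}(a_2\re\mu-a_1\im\mu)\quad\mbox{for}\quad x\ge1\,.
$$
Then $E:=(\cL+iQ)A$ is given by
$$
E=(\cL+iq)(\eta\psi^\rho)+\rho\,\cL\big(\tilde\eta(a_1+ia_2)\big)+i(a_2\re\mu-a_1\im\mu)(a_1+ia_2)\,.
$$
The integrals in $x$ of these three terms are $\mu$, $0$ and $-\mu$. Hence
\begin{equation}\label{meanE}
\int E\,dx=\int(A_t+iQA)\,dx=0\,.
\end{equation}
By (\ref{eqpsi}), the first term converges in $C^\infty$, as $\rho\to0$, to $\eta'\psi+(\gamma-\Gamma_j)\eta\,(x\psi)_x$. This vanishes for $t\ge\frac34t_j$. It follows that, in $C^\infty$,
\begin{equation}\label{limE}
A\to\eta\psi\,,\qquad E\to E_0\,,\qquad\mbox{with}\quad|E_0|_*\le C^{j+1}\,,\quad E_0=0\ \mbox{ for }t\ge\tfrac34t_j\,.
\end{equation}

\subsection{The stream function}
We work on $0<\sigma<1$. The functions $\varphi_j$ and $\Sigma_j$ will be compactly supported there, and are extended as an odd and an even function respectively.

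Let $\tilde\chi\in C_c^\infty(0,1)$ equal $1$ near the support of $\chi$ in $(0,1)$. By truncating a primitive of $Q$ we find a smooth real $P(t,x)$, compactly supported in $\{t\ge\frac58t_j,\,|x|<\frac32\}$, with $P_x=Q$ on the support of $A$. Let $\beta\in C_c^\infty(-2,2)$ have integral $1$ and be constant on $[-\frac32,\frac32]$. For large $k$ set
\begin{equation}\label{phi0}
\varphi^0:=\frac1k\Big(\chi(\sigma)\im(Ae^{ik\sigma})-\tilde\chi(\sigma)P\Big)
\end{equation}
and
$$
\varphi:=\varphi^0+\beta(x)\,m(t,\sigma)\,,\qquad m:=\int_0^t\!\!\int(\varphi^0_x\varphi^0_\sigma-\varphi^0_t)\,dx\,dt'\,.
$$
Since $\beta$ is constant on the support of $\varphi^0$, we have $\int\varphi_x\varphi_\sigma\,dx=\int\varphi_x^0\varphi_\sigma^0\,dx$. From the identity $\cH(\varphi)=\cL\varphi_\sigma+(\varphi_\sigma^2)_x-(\varphi_x\varphi_\sigma)_\sigma$ we get
$$
\int\cH(\varphi)\,dx=\partial_\sigma\int(\varphi_t-\varphi_x\varphi_\sigma)\,dx=0\,.
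$$
Thus $\Sigma:=\int_{-\infty}^x\cH(\varphi)\,dx'$ has the required support, and so does $\varphi$.

It remains to estimate $\Sigma$. The bounds $O(\cdot)$ below hold as $k\to\infty$ with $j$ and $\rho$ fixed, and remain true after any differentiation in $(t,x)$. As $\int AA_x\,dx=0$, the coefficient of $1/k$ in $m_t$ is
$$
\frac12\chi^2\int\im(\bar AA_x)\,dx+\tilde\chi\int P_t\,dx-\chi\im\Big(e^{ik\sigma}\int(A_t+iQA)\,dx\Big)\,.
$$
The oscillating term vanishes by (\ref{meanE}). Hence $m=k^{-1}m_1(t,\sigma)+k^{-2}m_2(t,\sigma,k\sigma)$, where $m_1$ and $m_2$ are smooth and independent of $k$, and $m_2$ is periodic in its last variable. So $m$ and $m_\sigma$ are $O(1/k)$, and $m_{\sigma\sigma}=O(1)$. Consequently
$$
\varphi_\sigma=\chi\re(Ae^{ik\sigma})+O(1/k)\,,\qquad\varphi_{\sigma\sigma}=-k\chi\im(Ae^{ik\sigma})+O(1)\,,\qquad\varphi_x=O(1/k)\,,
$$
and $k\varphi_x=\chi\im(A_xe^{ik\sigma})-Q$ on the support of $\chi A$. The second harmonics cancel, because
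$$
\re(Ae^{ik\sigma})\re(A_xe^{ik\sigma})+\im(Ae^{ik\sigma})\im(A_xe^{ik\sigma})=\tfrac12\partial_x|A|^2\,.
$$
We are left with
\begin{equation}\label{quadratic}
\varphi_\sigma\varphi_{x\sigma}-\varphi_x\varphi_{\sigma\sigma}=\tfrac12\chi^2\partial_x|A|^2+\chi\re(iQAe^{ik\sigma})+O(1/k)\,.
\end{equation}
Adding $\cL\varphi_\sigma$ and integrating in $x$ gives
$$
\Sigma=\frac12\chi^2|A|^2+\chi\re\Big(e^{ik\sigma}\int_{-\infty}^xE\,dx'\Big)+O(1/k)\,.
$$
By (\ref{limE}), both bounds of Lemma~\ref{lemwave} hold if we choose first $\rho$ small and then $k$ large. \qed

\section{Proof of Theorems~\ref{thmself} and~\ref{thmcrit}}\label{secother}

\subsection{Proof of Theorem~\ref{thmself}}
We work in $\R^3$. All fields are supported in a set which shrinks to the origin as $t\to0$, so for $T\le1$ small they can be viewed as fields on the other two domains.

Let $\alpha\ge\frac12$ and $X:=(x/\sqrt t,\,y/\sqrt t,\,z/t^\alpha)$. To a field $V(t,X)$ we associate
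$$
[V]:=\big(t^{-\frac12}V^1,\ t^{-\frac12}V^2,\ t^{\alpha-1}V^3\big)\,,
$$
which is divergence free if $V$ is. Let $J:={\rm diag}(-\frac12,-\frac12,\alpha-1)$ and $\mathcal X:=(\frac12X_1,\frac12X_2,\alpha X_3)$. Then
\begin{equation}\label{similar}
\cN([V])-\nu\partial_z^2[V]=\frac1t\Big[t\partial_tV+JV+(V-\mathcal X)\cdot\nabla V-\Delta_\h V-\nu t^{1-2\alpha}\partial_3^2V\Big]\,,
\end{equation}
where the derivatives on the right are taken in $(t,X)$.

\medskip\noindent
{\it The profiles.} Let $\delta:=1/30$ and $b:=1+\alpha$. For $c\ge0$ we solve
$$
-\Psi_c''-c\,(r\Psi_c)'+iq_c\Psi_c=\delta\Psi_c\quad\mbox{on}\quad(-L,L)
$$
as in Paragraph~\ref{parpsi}, now with a constant $L$. Take $\Psi_c=\exp(-cr^2/2-\kappa_L+i\Theta)$, where $\kappa_L=\kappa(\cdot/L)$. The real part of the equation divided by $\Psi_c$ is
$$
\Theta'^2=\delta+cr\kappa_L'+\kappa_L'^2-\kappa_L''\,,
$$
which is at least $\delta/2$ for $L$ large. The imaginary part defines $q_c$. The functions $\Psi:=\Psi_b(X_1)\Psi_0(X_2)$ and $q:=q_b(X_1)+q_0(X_2)$ satisfy
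\begin{equation}\label{eqPsi}
-\Delta_\h\Psi-b\,\partial_1(X_1\Psi)+iq\Psi=2\delta\Psi
\end{equation}
on the square $(-L,L)^2$, and $\Psi$ extends smoothly by zero.

For large $k$, let $A$ be $\Psi$ cut off at distance $(\log k)^{-2}$ from the boundary of the square. Then $A-\Psi$ and $q(A-\Psi)$ are smaller than any power of $1/k$, in every $C^m$ norm. Truncating $\int_0^{X_1}q$ at half that distance gives a function $P$, compactly supported in the square, with $\partial_1P=q$ on the support of $A$. Each $C^m$ norm of $P$ is bounded by a power of $\log k$.

Fix a divergence free $V\in C_c^\infty(\R^3)$ equal to $\mathcal X-bX_1e_1$ on $[-L,L]^2\times[-1,1]$. This is possible because $\dive\mathcal X=b$. Fix $\chi\not\equiv0$ and $\tilde\chi$ in $C_c^\infty(-1,1)$, with $\tilde\chi=1$ near the support of $\chi$. For an exponent $\beta>0$ set, as in (\ref{phi0}),
$$
\varphi:=\frac1k\Big(t^{-\beta}\chi(X_3)\im(Ae^{ikX_3})-\tilde\chi(X_3)P\Big)\,,\qquad w:=(\partial_3\varphi,\,0,\,-\partial_1\varphi)\,.
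$$
Let $\tau:=e^{-k}$, and let $\eta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We define
$$
u^\nu:=\eta(t/\tau)\,[V+w]\,,\qquad f^\nu:=\cN(u^\nu)-\nu\partial_z^2u^\nu\,,
$$
$$
u:=[V]\,,\qquad S:=\tfrac12t^{-1-2\beta}\chi^2|\Psi|^2\,,\qquad f:=\cN(u)+\partial_xS\,e_1\,.
$$
The parameters are chosen as follows, the relation between $\nu$ and $k$ defining $k$ for every small $\nu$:
\begin{itemize}
\item in case (i), $s=0$, $\alpha=\frac12$, $\beta=3\delta$ and $\nu=\delta k^{-2}$;
\item in case (ii), $\beta=2\delta$, $\alpha(\frac12-s)>1+2\beta$ and $\nu=k^{-3}\tau^{2\alpha-1}$.
\end{itemize}

The field $u^\nu$ is a smooth solution issued from rest, so it is the only Leray solution (see the Appendix). It is bounded in $L^\infty_tL^2$ since $\beta<\alpha/2$, and $u^\nu(t)\rightharpoonup u(t)$ for each $t$. The limit satisfies $\|u(t)\|_{L^\infty}\le Ct^{-\frac12}$ and (\ref{defect}). As $\partial_z\partial_xS\ne0$, it does not solve ${\rm(NS)_h}$. In case (i),
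$$
\nu\|\partial_zu^\nu(t)\|_{L^2}^2\to\frac\delta t\int S(t)\,dxdydz>0\qquad\mbox{for each }t>0\,,
$$
and Fatou's lemma gives the lower bound on the dissipation.

\medskip\noindent
{\it Convergence of the forces.} Write $f^\nu-f=t^{-1}[\cR]$. The field $\cR$ is supported in a fixed compact set. Let $t\ge2\tau$. On the support of $w$ we have $V-\mathcal X=-bX_1e_1$. Hence the terms containing $w$ in the first component of the bracket in (\ref{similar}) are
$$
t\partial_tw^1-b\,\partial_1(X_1w^1)-\Delta_\h w^1-\nu t^{1-2\alpha}\partial_3^2w^1+w\cdot\nabla w^1\,.
$$
By the computation leading to (\ref{quadratic}) and by (\ref{eqPsi}), their sum is
$$
\big(2\delta-\beta+\nu k^2t^{1-2\alpha}\big)\,t^{-\beta}\chi\re(Ae^{ikX_3})+\tfrac12t^{-2\beta}\chi^2\partial_1|\Psi|^2\,,
$$
up to an error of size $t^{-2\beta}k^{-1}(\log k)^C$. The first factor is zero in case (i) and at most $1/k$ in case (ii). The second term is the contribution of $\partial_xS$.

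The second component of the bracket does not involve $w$. In the third one, the terms containing $w$ have the size of the above error, since $w^3$ carries a factor $1/k$ and $\partial_3$ acts on it only through $w^3\partial_3$ and $\nu t^{1-2\alpha}\partial_3^2$. Finally $\nu t^{1-2\alpha}\partial_3^2V=O(k^{-2})$. One more derivative costs at most a factor $k$, so
$$
|\cR|+k^{-1}|\nabla\cR|\le Ct^{-2\beta}k^{-1}(\log k)^C\quad\mbox{for}\quad t\ge2\tau\,.
$$
For $t\le2\tau$ the crude bound $|\cR|+|\nabla\cR|\le Ct^{-2\beta}k^3$ is enough. By scaling,
$$
\big\|t^{-1}[\cR]\big\|_{H^s}\le Ct^{\alpha(\frac12-s)-1}\|\cR\|_{H^s}\,.
$$
Interpolating between $L^2$ and $H^1$, we conclude that
$$
\|(f^\nu-f)(t)\|_{H^s}\le Ct^{\alpha(\frac12-s)-1-2\beta}\Big(k^{s-1}(\log k)^C+k^3\one_{t\le2e^{-k}}\Big)\,.
$$
The exponent of $t$ is $-19/20$ in case (i), which gives convergence in $L^1_tL^2$. It is positive in case (ii), which gives convergence in $C([0,T];H^s)$. Theorem~\ref{thmself} is proved. \qed

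\subsection{Proof of Theorem~\ref{thmcrit}}
Let $u_0$ and $f$ be the limits of the data and of the forces $f^\nu$, and let $w_\nu:=u^\nu-u$. By (\ref{energy}), $\partial_tu^\nu-\PP f^\nu$ is bounded in $L^\infty_tH^{-3}$. So $\partial_tu\in L^1_tH^{-3}$, and $w_\nu(t)\rightharpoonup0$ for all $t$. Since $\partial_zu^{\nu,3}=-\dive_\h u^{\nu,\h}$, the third component $w_\nu^3$ is bounded in $L^2_tH^1$, and therefore tends to zero in $L^2_tL^2$. It follows that
$$
u^\nu\otimes u^\nu-u\otimes u-(w_\nu^\h,0)\otimes(w_\nu^\h,0)\rightharpoonup0\quad\mbox{in}\quad L^1_tL^1\,.
$$
Let the subscript $\e$ denote convolution in space with an even, nonnegative mollifier. Integrating by parts horizontally,
$$
\Big|\int_0^t\!\!\int(w_\nu^\h\otimes w_\nu^\h):\nabla_\h(u^\h_\e)_\e\Big|\le I_\nu(t):=C\int_0^t\|u\|_{L^\infty}\|w_\nu\|_{L^2}\|\nabla_\h w_\nu\|_{L^2}\,dt'\,.
$$
We test ${\rm(NS)}_\nu$ with $(u_\e)_\e$ on $[0,t]$, and let first $\nu$ and then $\e$ go to zero. The field $u$ belongs to $L^2_tL^\infty\cap L^\infty_tL^2\subset L^4_tL^4$, so the cubic term in $u$ disappears by (\ref{commutator}). We obtain
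$$
\frac12\|u(t)\|_{L^2}^2+\int_0^t\|\nabla_\h u\|_{L^2}^2\,dt'\ge\frac12\|u_0\|_{L^2}^2+\int_0^t(f|u)_{L^2}\,dt'-\liminf_{\nu\to0}I_\nu(t)\,.
$$
Subtracting this from (\ref{energy}) and using weak convergence, we find for each $t$
$$
\frac12\|w_\nu(t)\|_{L^2}^2+\int_0^t\big(\|\nabla_\h w_\nu\|_{L^2}^2+\nu\|\partial_zu^\nu\|_{L^2}^2\big)dt'\le I_\nu(t)+o(1)\,.
$$
By Young's inequality and Fatou's lemma, the bounded function
$$
e(t):=\limsup_{\nu\to0}\Big(\|w_\nu(t)\|_{L^2}^2+\nu\int_0^t\|\partial_zu^\nu\|_{L^2}^2\,dt'\Big)
$$
satisfies $e(t)\le C\int_0^t\|u\|_{L^\infty}^2\,e\,dt'$. Hence $e\equiv0$ by Gronwall's lemma. One can now pass to the limit in the equation and in (\ref{energy}), and Theorem~\ref{thmcrit} is proved. \qed

\appendix

\section{Two classical tools}

\subsection{Weak-strong stability}
Let $0<\nu\le1$. Let $u$ be a Leray solution of ${\rm(NS)}_\nu$ with force $f$, and $v$ a smooth divergence free field (compactly supported if $\Omega$ is unbounded), both vanishing at $t=0$. Put $w:=u-v$. Combining (\ref{energy}), the equation for $u$ tested with $v$, and the energy identity for $v$ gives
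$$
\frac12\|w(t)\|_{L^2}^2+\nu\int_0^t\|\nabla w\|_{L^2}^2\,dt'\le\int_0^t\Big(\|\nabla v\|_{L^\infty}\|w\|_{L^2}^2+\big(\PP(f-\cN(v))+\nu\partial_z^2v\,\big|\,w\big)_{L^2}\Big)dt'.
$$
If $v$ solves ${\rm(NS)}_\nu$ with the same force, then $u=v$. In general, we bound the last term by the duality between $H^{-1}$ and $H^1$. The inequalities of Young and Gronwall yield
\begin{equation}\label{stability}
\sup_t\|u(t)-v(t)\|_{L^2}^2\le C(v)\Big(\nu+\frac1\nu\|\PP(f-\cN(v))\|_{L^2_tH^{-1}}^2\Big)\,,
\end{equation}
where $C(v)$ does not depend on $\nu$, $f$ or $u$.

\subsection{A commutator}
Let $u\in L^4_tL^4$ be divergence free on $\T^3$, with $\nabla_\h u\in L^2_tL^2$. Then
\begin{equation}\label{commutator}
\int_0^t\big(\dive(u\otimes u)_\e\,\big|\,u_\e\big)_{L^2}\,dt'\to0\quad\mbox{as}\quad\e\to0\,.
\end{equation}
This is the observation used in \cite{dw,yww}. Since $(u\cdot\nabla u_\e|u_\e)_{L^2}=0$, it is enough to see that $\partial_i\big((u^iu)_\e-u^iu_\e\big)\to0$ in $L^{4/3}_tL^{4/3}$ for each $i$. For the horizontal derivatives this follows from the Leibniz rule. For the vertical one it is the commutator lemma of Friedrichs and DiPerna-Lions \cite{dl}, by which $\partial_z\big((ag)_\e-ag_\e\big)\to0$ in $L^{4/3}_tL^{4/3}$ whenever $a\in L^2_tH^1$ and $g\in L^4_tL^4$. It applies with $a=u^3$.

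\end{document}
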